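# When can $B-L$ cosmic strings dominate leptogenesis?

Claude

*Autonomous unpublished manuscript*

## Abstract

Decaying loops of $B-L$ cosmic string release heavy right-handed neutrinos. It has been reported that these can supply most of the baryon asymmetry for symmetry breaking scales $\eta_{B-L}=10^{11}$–$10^{13}$ GeV. We show that this window conflicts with energy conservation, and we derive a condition that replaces it. From the energy balance of a network with plasma friction and the momentum-dependent Boltzmann equations, we bound the string contribution for arbitrary loop sizes and emission mechanisms, allowing for highly boosted neutrinos. For standard network densities, strings supply less than 5% of the observed asymmetry in the reported window. They remain subdominant up to $\eta_{B-L}=5\times10^{13}$ GeV for effective neutrino masses $\tilde m_1\le0.05$ eV. For a scaling network of tension $\mu$ that emits neutrino rest mass at the rate $q\mu/t^3$, we obtain two-sided bounds on the ratio of the string and thermal asymmetries. In strong wash-out the ratio tends to $5.4\times10^6\,qG\mu\,(\tilde m_1/{\rm eV})$, independently of the heavy neutrino mass.

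## I. Introduction

The $CP$-violating decay of the lightest right-handed neutrino $N_1$ generates a lepton asymmetry [1], which sphalerons partly convert into the baryon asymmetry of the Universe (BAU) [2]. If its mass $M_1=h_1\eta_{B-L}$ comes from breaking a gauged $U(1)_{B-L}$, the same transition forms cosmic strings [3]. Their loops are a second, non-thermal source of $N_1$'s [4,5]. It is then natural to ask which source is the larger.

Bhattacharjee, Sahu and Yajnik [6] neglected wash-out below $T=M_1$ and estimated that strings matter for $\eta_{B-L}\gtrsim1.7\times10^{11}$ GeV. Jeannerot and Postma [7] studied strings formed at the end of hybrid inflation, including the case in which $N_1$ never thermalizes. The closest work to ours is that of Sahu, Bhattacharjee and Yajnik [8], who solved Boltzmann equations containing both sources. They examined $\eta_{B-L}=10^{11}$–$10^{13}$ GeV and $\tilde m_1=10^{-5}$–$10^{-4}$ eV, and found that strings enhance the asymmetry by up to three orders of magnitude.

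That calculation adopts one model of loop decay, whereas particle emission by strings is still debated [9,10]. It also omits effects that could favour the strings. The network is denser while friction dominates [4,11], loops can store energy until wash-out ends, and time dilation can postpone the decay of fast neutrinos. We include all three.

Our main results are the following. First, under the assumptions of Sec. III A, the string and thermal parts of the BAU obey

$$|Y_B^{\rm st}|\le r\,|Y_B^{\rm th}|+8.4\times10^7(G\mu)^2, \tag{1}$$

where $r$ is given in closed form in Eq. (22). This excludes string dominance at every point examined in Ref. [8], and no other choice of loop sizes or emission mechanism can restore it. Second, for a scaling network in strong wash-out, strings dominate once

$$qG\mu\,\tilde m_1\ge1.9\times10^{-7}\ {\rm eV}, \tag{2}$$

and the threshold is asymptotically exact. To our knowledge both results are new.

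Section II reviews the ingredients of thermal leptogenesis. Section III bounds the energy released by the network. In Sec. IV we set up the Boltzmann equations and derive Eqs. (1) and (2). Section V concludes. All our numbers come from evaluating explicit formulas.

## II. A short review of thermal leptogenesis

### A. Framework and $CP$ asymmetry

As in Ref. [8], we take hierarchical neutrinos, a single lepton flavour and radiation domination. The $N_1$'s start in equilibrium, with no asymmetry, at a temperature $T_i\ge M_1$. We use $g_*=106.75$, $M_{\rm Pl}=1.22\times10^{19}$ GeV, $z=M_1/T$ and $z_i=M_1/T_i$. Abundances are normalized to the entropy density $s$.

The $CP$ asymmetry is bounded by $3M_1m_3/(16\pi v^2)$ [12]. With $v=174$ GeV and $m_3=0.05$ eV we write

$$|\epsilon_1|=9.86\times10^{-17}\,(M_1/{\rm GeV})\,|\sin\delta|. \tag{3}$$

Sphalerons give $Y_B=\frac{28}{79}Y_{B-L}$ [2], and the observed value is $Y_B\simeq8.7\times10^{-11}$.

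With Maxwell–Boltzmann statistics, the equilibrium abundance of $N_1$ is

$$Y_{\rm eq}=\tfrac12Y_0z^2K_2(z),\qquad Y_0=\frac{45}{\pi^4g_*}=4.33\times10^{-3},$$

where $K_n$ are modified Bessel functions. Note that $-Y_{\rm eq}'=\frac12Y_0z^2K_1\le Y_{\rm eq}$.

### B. Wash-out

The decay parameter is $K=\Gamma_1/H(M_1)=\tilde m_1/(1.08\times10^{-3}\,{\rm eV})$. Inverse decays and $\Delta L=2$ scatterings give the wash-out term [13]

$$W=W_{\rm ID}+\frac a{z^2},\qquad W_{\rm ID}=\frac K4z^3K_1=-\frac{Kz}{2Y_0}Y_{\rm eq}',\qquad a=\frac{M_1}{2.1\times10^{13}\,{\rm GeV}}. \tag{4}$$

An asymmetry created at $z$ survives with the factor

$$w_a(z)=\exp\Big(-\int_z^\infty W\Big)=w_0(z)\,e^{-a/z},$$

which increases with $z$. From $(z^nK_n)'=-z^nK_{n-1}$ and $K_1\le K_2$,

$$\tfrac14Kz^3K_2(z)\le-\ln w_0(z)\le\tfrac14Kz^3K_3(z). \tag{5}$$

We shall need the integrals

$$\Theta_a(z)=\int_z^\infty w_a\,(-Y_{\rm eq}')\,dz',\qquad I_a(z)=\int_z^\infty\frac{w_a}{z'^2}\,dz'.$$

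They satisfy

$$w_a(z)Y_{\rm eq}(z)\le\Theta_a(z)\le\frac{2Y_0}{K}\Big[I_a(z)-\frac{w_a(z)}z\Big]. \tag{6}$$

The first inequality holds because $w_a$ increases. For the second, Eq. (4) gives $-w_aY_{\rm eq}'\le2Y_0w_a'/(Kz)$, which we integrate by parts. The second inequality is an equality when $a=0$.

## III. Energy budget of $B-L$ strings as sources of heavy neutrinos

### A. Assumptions on the network

Aharonov–Bohm scattering damps string motion over the friction length $\ell_f=\mu/(\beta T^3)$. Here $\beta=2\pi^{-2}\zeta(3)\sum_nb_n\sin^2\pi\nu_n$, where $2\pi\nu_n$ is the phase of state $n$ around the string and $b_n=3/4$ for fermions [14]. For pure $B-L$ flux, the 18 lepton states have $|\nu|=1/2$ and the 72 quark states have $|\nu|=1/6$. This gives $\beta\simeq6.6$.

Friction equals Hubble damping at

$$T_*=34.3\,G\mu M_{\rm Pl}/\beta .$$

With $x=T/T_*$ we have $1/\ell_f=2Hx$. We make three assumptions.

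**(A1)** The total string energy density obeys the standard balance equation [14,15]

$$\dot\rho=-2H\rho-(2H+\ell_f^{-1})\langle v_s^2\rangle\rho-P, \tag{7}$$

where $P\ge0$ is the power per volume emitted as particles or radiation. Oscillating loops have $\langle v_s^2\rangle\ge1/2$, with equality for a loop at rest [3].

**(A2)** The remaining string, consisting of long strings and loops too large to oscillate, has density

$$\rho_\infty\le(\zeta_0+\zeta_1x)\,\mu/t^2. \tag{8}$$

At $T_i$ this bound holds for all the string together.

**(A3)** Emitted gauge and Higgs bosons decay promptly, as in Ref. [8]. The mean energy of the $N_1$'s injected at temperature $T$ is at least $T$. The latter condition is automatic for $T\le M_1$.

In the velocity-dependent one-scale model [15], the string separation is $0.27t$ during scaling. Its square is $0.68\,\ell_ft$ on the friction-dominated attractor. These correspond to $\zeta_0\simeq14$ and $\zeta_1\simeq1.5$. For numerical values we adopt

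$$\zeta_0=15,\qquad\zeta_1=3,\qquad\beta=7. \tag{9}$$

The loop size distribution and the form of $P$ are left arbitrary.

### B. Bound on the released energy

Let $\mathcal E(T)$ be the integral of $P\,dt/s$ over all times after the temperature has fallen to $T$. With $U=8\pi G\mu T_*$, we show that

$$\mathcal E(T)\le U\Big[\tfrac32\zeta_1x^2+(2\zeta_0+3\zeta_1)(1+x)\Big]. \tag{10}$$

Put $E=\rho/s$ and $u=\rho_\infty/s$. Since $\mu/(t^2s)=8\pi G\mu T$, Eq. (8) reads $u\le Ux(\zeta_0+\zeta_1x)$. Assumption (A1) gives $2\langle v_s^2\rangle E\ge E-u$. Using $\dot x=-Hx$, Eq. (7) then implies

$$\frac{dE}{dx}\ge E-\frac{1+x}{x}\,u+\frac{d\mathcal E}{dx}. \tag{11}$$

Define $\varphi=(1+x)(\zeta_0+\zeta_1x)$ and

$$\bar E=U(\varphi+\varphi'+\varphi'')=U\big[\zeta_1x^2+(\zeta_0+3\zeta_1)x+2\zeta_0+3\zeta_1\big].$$

This function solves $d\bar E/dx=\bar E-U\varphi$. Because $d\mathcal E/dx\ge0$, Eq. (11) shows that $e^{-x}(E-\bar E)$ is nondecreasing in $x$. It is negative at $T_i$ by (A2), so $E\le\bar E$ at all lower temperatures. In physical terms, friction limits how much energy the loops can store.

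Next, $E\ge u$ and Eq. (11) give $d\mathcal E/dx\le dE/dx+u/x$. Integrating from $0$ to $x$ gives $\mathcal E\le\bar E+U(\zeta_0x+\zeta_1x^2/2)$, which is Eq. (10).

For the values (9), the bracket in Eq. (10) is $4.5x^2+39x+39\le5x^2+800$. Therefore

$$\mathcal E(T)\le bT^2+\mathcal E_0,\qquad b=2.1\times10^{-18}\,{\rm GeV}^{-1},\qquad\mathcal E_0=1.2\times10^{24}(G\mu)^2\,{\rm GeV}. \tag{12}$$

Other network parameters change only the constants $b$ and $\mathcal E_0$.

## IV. Leptogenesis with cosmic strings

### A. Boltzmann equations

To account for time dilation we keep the momentum dependence of the $N_1$ distribution $F$. Let $k=p/T$ and $\omega=\sqrt{k^2+z^2}$, and denote the abundance of a distribution by $Y[F]=\frac12Y_0\int k^2F\,dk$. The standard equations [16], with a string source $C(k,z)\ge0$ added, are

$$\partial_zF=-\frac{Kz^2}{\omega}(F-e^{-\omega})+C,\qquad 
Y_{B-L}'=-\epsilon_1Y\Big[\frac{Kz^2}{\omega}(F-e^{-\omega})\Big]-WY_{B-L}. \tag{13}$$

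By linearity, $F-e^{-\omega}=F_{\rm th}+F_{\rm st}$. Both parts vanish at $z_i$. Their sources are $(z/\omega)e^{-\omega}$ and $C$, so both are nonnegative.

For either part, let $\Delta$ be its abundance and $J$ its injection rate. Thus $J_{\rm th}=-Y_{\rm eq}'$ and $J_{\rm st}=Y[C]$. The corresponding decay rate is $J-\Delta'\ge0$. The final asymmetry is $-\epsilon_1(\kappa_{\rm th}+\kappa_{\rm st})$, where

$$\kappa=\int_{z_i}^\infty w_a(J-\Delta')\,dz=\int_{z_i}^\infty w_aJ\,dz+\int_{z_i}^\infty w_a'\Delta\,dz. \tag{14}$$

The two contributions have the same sign. The last integral is nonnegative and represents the gain from delayed decay.

Replacing $w_a(z)$ by the larger value $w_a(z_c)$ for $z<z_c$ in the first form of Eq. (14) gives

$$\kappa\le w_a(z_c)\int_{z_i}^{z_c}J\,dz+\int_{z_c}^\infty w_aJ\,dz+\int_{z_c}^\infty w_a'\Delta\,dz. \tag{15}$$

Since $w_a\le w_0$, the same argument gives Eq. (15) with $w_0$ in place of $w_a$.

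The energy injected as $N_1$'s, in units of $M_1$, has the rate $\sigma=Y[(\omega/z)C]$. By (A3), $J_{\rm st}\le\min(z,1)\,\sigma$. By Eq. (12), $\int_z^\infty\sigma\le bM_1/z^2+\mathcal E_0/M_1$. Integration by parts then gives, for every bounded nondecreasing weight $\psi\ge0$,

$$\int_{z_i}^\infty\psi\,\sigma\,dz\le2bM_1\int_{z_i}^\infty\frac{\psi}{z^3}\,dz+\psi(\infty)\frac{\mathcal E_0}{M_1}. \tag{16}$$

### B. Counting the injected neutrinos

Taking $\psi=\min(z,1)$ bounds the total injected abundance:

$$\kappa_{\rm st}\le\int J_{\rm st}\,dz\le S\equiv\int\min(z,1)\,\sigma\,dz\le b(2T_i-M_1)+\frac{\mathcal E_0}{M_1}. \tag{17}$$

The first step says only that each injected neutrino yields at most $|\epsilon_1|$. It therefore also holds for the equations of Ref. [8], which contain $\Delta L=1$ scatterings.

For $M_1=\eta_{B-L}=10^{12}$ GeV and $\tilde m_1=10^{-4}$ eV, Table I of Ref. [8] implies

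$$\kappa_{\rm st}=\frac{1.23\times10^{-5}-2.72\times10^{-7}}{9.86\times10^{-5}}=0.12 .$$

With $T_i=\eta_{B-L}$, Eq. (17) allows $2.1\times10^{-6}$. The reported value is too large by a factor $6\times10^4$. The rest mass of those neutrinos would amount to 16% of the radiation energy at $T=M_1$.

The excess comes from the "slow death" rate of Refs. [6,8]. That rate assigns at least one $N_1$ to each loop, and the loops are born with length $L\simeq100\,G\mu t$. At $T=\sqrt\mu=10^{12}$ GeV such a loop has energy $\mu L\simeq2.5\times10^5$ GeV, far below $M_1$. Jeannerot and Postma [7] noted, for strings formed after inflation, that this loop size formula fails once $L$ is below the string width. The upper limit on $M_1$ in Ref. [6] rests on the same rate.

### C. Constraint on the string contribution

Counting alone is insufficient in strong wash-out, where $\kappa_{\rm th}$ is small and boosted neutrinos may decay after wash-out ends. We first bound this delay.

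A neutrino of energy $\gamma M_1$ decays at the rate $\Gamma_1/\gamma$, so its mean rate of energy release is independent of $\gamma$. Explicitly, let $E_N=Y[(\omega/z)F_{\rm st}]$. Since $\omega/z$ decreases with $z$, Eq. (13) gives

$$E_N'\le\sigma-Kz\,\Delta_{\rm st}. \tag{18}$$

Also, $\sqrt{k^2+1}\le1+\omega$ implies $E_N(1)\le\int_{z_i}^1(J_{\rm st}+z\sigma)\,dz\le2\int_{z_i}^1z\sigma\,dz$. Integrating Eq. (18) therefore yields

$$\int_1^\infty Kz\,\Delta_{\rm st}\,dz\le2S. \tag{19}$$

For $z\ge z_c\ge1$, Eqs. (4) and (6) give $w_0'/(Kz)\le w_0Y_{\rm eq}/(2Y_0)\le\Theta_0(z_c)/(2Y_0)$. Hence, however large the boosts,

$$\int_{z_c}^\infty w_0'\,\Delta_{\rm st}\,dz\le\frac{S}{Y_0}\,\Theta_0(z_c). \tag{20}$$

We can now state the first result. **Under (A1)–(A3), for every $K>0$ and $M_1\le T_i$,**

$$\kappa_{\rm st}\le r\,\kappa_{\rm th}+\frac{2\mathcal E_0}{M_1}, \tag{21}$$

$$r=\frac b{Y_0}\,e^{0.47a}\Big[4.5\,T_i+M_1\max\Big(3.2,\ 1.8+\frac K8\Big)\Big]. \tag{22}$$

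Multiplying by $\frac{28}{79}|\epsilon_1|$ and using Eq. (3) gives Eq. (1). The derivation compares both contributions with $\Theta\equiv\Theta_0(1)$.

*Thermal part.* Equation (14) gives $\kappa_{\rm th}\ge\Theta_a(1)$. Consider averages with weight proportional to $-Y_{\rm eq}'$ on $[1,\infty)$. Both $w_0$ and $e^{-a/z}$ increase, so Chebyshev's integral inequality and Jensen's inequality give

$$\kappa_{\rm th}\ge\Theta\,\langle e^{-a/z}\rangle\ge\Theta\,e^{-a\langle1/z\rangle}\ge\Theta\,e^{-0.47a}. \tag{23}$$

Here $\langle1/z\rangle=\int_1^\infty zK_1\,dz/K_2(1)=0.749/1.625$.

*String part.* Use Eq. (15) with $w_0$ and $z_c=1$, together with Eq. (20). This gives $\kappa_{\rm st}\le\int\psi\sigma\,dz$ with

$$\psi(z)=\min(z,1)\,\big[w_0(\max(z,1))+\Theta/Y_0\big].$$

This weight is nondecreasing, and $\psi(\infty)\le2$. By Eq. (6), $w_0(1)\le\Theta/Y_{\rm eq}(1)\le1.25\,\Theta/Y_0$. Equation (16) now gives

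$$\kappa_{\rm st}\le\frac{b\,\Theta}{Y_0}\big[4.5(T_i-M_1)+M_1\big]+bM_1\int_1^\infty\frac{2w_0}{z^3}\,dz+\frac{2\mathcal E_0}{M_1}. \tag{24}$$

*The remaining integral.* The function $z^5K_1$ has a single maximum, and equals $0.602$ at $z=1$ and $5.09$ at $z=8$. On $[1,8]$ we therefore have $2/z^3\le6.7\,(-Y_{\rm eq}')/Y_0$. This interval contributes at most $6.7\,[\Theta-\Theta_0(8)]/Y_0$.

For $z>8$ we use both parts of Eq. (6) at $a=0$, with $Y_{\rm eq}(8)=5.93\times10^{-3}\,Y_0$:

$$\int_8^\infty\frac{2w_0}{z^3}\,dz\le\frac{I_0(8)}4=\frac{K\Theta_0(8)}{8Y_0}+\frac{w_0(8)}{32}\le\Big(\frac K8+5.3\Big)\frac{\Theta_0(8)}{Y_0}.$$

The whole integral is thus at most $\max(6.7,\ 5.3+K/8)\,\Theta/Y_0$. Inserting this in Eq. (24) and using Eq. (23) proves Eq. (21).

| $\eta_{B-L}$ (GeV) | $\tilde m_1\le0.01$ eV | $\tilde m_1\le0.05$ eV | $\tilde m_1\le1$ eV |
|---|---|---|---|
| $10^{11}$ | $3.8\times10^{-4}$ | $5.9\times10^{-4}$ | $6.0\times10^{-3}$ |
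| $10^{12}$ | $3.9\times10^{-3}$ | $6.1\times10^{-3}$ | $0.061$ |
| $10^{13}$ | $0.047$ | $0.074$ | $0.75$ |
| $5\times10^{13}$ | $0.58$ | $0.90$ | $9.1$ |

**Table I.** Upper limits on $r$ from Eq. (22), for $M_1\le T_i\le\eta_{B-L}$ and the parameters (9).

For $\mu\le2\pi\eta_{B-L}^2$, the last term in Eq. (1) is at most $1.1\%$ of the observed BAU in the bottom row of Table I. It is below $2\times10^{-5}$ of the BAU in the other rows. Apart from this term, the string share is at most $r/(1+r)$.

The share is therefore below 5% throughout the range examined in Ref. [8], for any phase $\delta$ that reproduces the BAU. For $\tilde m_1\le0.05$ eV it stays below one half up to $\eta_{B-L}=5\times10^{13}$ GeV, or $G\mu\simeq10^{-10}$. This is, within a factor of about two, the largest tension that pulsar timing allows for stable Nambu–Goto strings [17]. Stable strings that decay mainly into Standard Model particles face a stronger limit from gamma rays [18].

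Two extensions follow from the same derivation.

* A network born denser than Eq. (8) may shed its excess at $T_i$. If that excess is a fraction $\Omega$ of the radiation energy, it adds $\frac34\Omega\,\psi(z_i)/z_i$ to Eq. (24). This raises $r$ by at most $390\,\Omega\,e^{0.47a}$.
* For uncoupled lepton flavours, $K$ in $W_{\rm ID}$ becomes $K_\alpha\le K$, and Eq. (21) holds for each flavour separately. It does not exclude a cancellation among the thermal asymmetries of different flavours.

### D. Solving the equations for a scaling network

We now find where strings do dominate. Suppose that for $T\le M_1/2$ they inject neutrinos at the scaling rate

$$\frac{dn_{N_1}}{dt}=\frac{q\mu}{M_1t^3},\qquad\text{so that}\qquad J_{\rm st}=\frac j{z^2},\quad j=16\pi qG\mu. \tag{25}$$

This form describes direct particle emission [7,9] once friction is negligible. It includes the "quick death" rate of Ref. [8], for which $q=4f_{\rm QD}N_Nh_1$ in the notation used there. The earlier injection is arbitrary, and of the three assumptions only (A3) is needed.

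The second result concerns $R=\kappa_{\rm st}/\kappa_{\rm th}$. **For $K\ge40$ and $a\le K$,**

$$0.98\,R_0\le R\le1.001\,e^{a/2}\Big(R_0+\frac S{Y_0}\Big),\qquad R_0=\frac{jK}{2Y_0}=\frac{8\pi^5g_*}{45}\,qG\mu K. \tag{26}$$

Numerically $R_0=5.38\times10^6\,qG\mu\,(\tilde m_1/{\rm eV})$, so the lower bound gives Eq. (2). The ratio is simple because both asymmetries are proportional to the same wash-out integral $I\equiv I_a(2)$.

*Lower bound.* Equation (14) gives $\kappa_{\rm st}\ge jI$, so we need an upper bound on $\kappa_{\rm th}$. At fixed $k$, Eq. (13) reads $dF_{\rm th}/d\omega=e^{-\omega}-KzF_{\rm th}$. Thus $F_{\rm th}\le e^{-k}$ always, and for $z\ge2$

$$F_{\rm th}\le\frac{e^{-\omega}}{2K-1}+e^{-k}\exp\Big[-2K\big(\omega-\sqrt{k^2+4}\big)\Big]. \tag{27}$$

The abundance of the last term never exceeds $Y_0$. For $z\ge3$ we have $\omega-\sqrt{k^2+4}\ge5/(2k+5)$, and

$$\frac k2+\frac{10K}{2k+5}\ge\sqrt{10K}-\frac54 .$$

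Integrating the remaining factor $k^2e^{-k/2}$ shows that this abundance is then at most $28\,Y_0e^{-\sqrt{10K}}$.

Now apply Eq. (15) with $z_c=2$. We have $\int_2^\infty w_a'Y_{\rm eq}\,dz\le\Theta_a(2)$, and Eq. (5) gives $w_a(3)\le e^{-0.41K}$. Hence

$$\kappa_{\rm th}\le\frac{2K}{2K-1}\,\Theta_a(2)+Y_0\big(e^{-0.41K}+28\,e^{-\sqrt{10K}}\big). \tag{28}$$

Since $z^4K_3(z)<4$ for $z\ge40$, Eq. (5) also gives $w_a(K+a)\ge e^{-1}$. It follows that

$$I\ge\frac1{e(K+a)}. \tag{29}$$

For $a\le K$, the last term of Eq. (28) divided by $2Y_0I/K$ is therefore at most $eK^2(e^{-0.41K}+28e^{-\sqrt{10K}})$. This is below $6\times10^{-4}$ at $K=40$ and decreases thereafter. Using Eq. (6),

$$\kappa_{\rm th}\le1.014\,\frac{2Y_0}K\,I, \tag{30}$$

which proves the lower bound.

*Upper bound.* Equations (14), (15) and (20) give

$$\kappa_{\rm st}\le jI_0(2)+S\big[w_0(2)+\Theta_0(2)/Y_0\big],\qquad\kappa_{\rm th}\ge e^{-a/2}\,\Theta_0(2).$$

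Here $\Theta_0(2)=(2Y_0/K)[I_0(2)-w_0(2)/2]$, with $w_0(2)\le e^{-0.41K}$ and $I_0(2)\ge1/(eK)$. Both terms containing $w_0(2)$ are thus relative corrections below $2\times10^{-4}$. This completes the proof of Eq. (26).

If Eq. (25) holds from $T_i$ onward, with mean neutrino energy $\gamma M_1$, then

$$\frac S{Y_0}=\frac{2\gamma\,[1+\ln(T_i/M_1)]}{K}\,R_0 .$$

The corrections behind the factors $0.98$ and $1.001$ also vanish at large $K$. Hence $R/R_0\to1$ as $K\to\infty$ and $a\to0$ at fixed $\gamma$ and $T_i/M_1$. In this limit $R_0>1$ is both necessary and sufficient for string dominance.

Above the threshold, strings can produce the BAU where thermal leptogenesis fails for *every* $CP$ phase. In Ref. [8], by contrast, the thermal part fell short only because $\sin\delta$ was chosen small. For example, take

$$qG\mu=10^{-6},\qquad K=10^3,\qquad M_1=2\times10^{12}\ {\rm GeV}.$$

With $K_2(10)=2.15\times10^{-5}$ and $K_3(15)=1.31\times10^{-7}$, Eq. (5) gives $w_a(10)<0.005$ and $w_a(15)>0.888$. Monotonicity of $w_a$ then gives $0.059<I<0.102$, and so

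$$|Y_B^{\rm th}|\le6.3\times10^{-11}|\sin\delta|,\qquad|Y_B^{\rm st}|\ge2.0\times10^{-10}|\sin\delta| .$$

The observed BAU is reached for some $|\sin\delta|<0.44$, with strings supplying at least 85% of it.

This example solves Eq. (13) with the source (25), but we have not constructed a microscopic model for it. Such a model would need a seesaw cancellation of about one part in twenty and efficient emission of particles much lighter than $\sqrt\mu$.

More generally, prompt emission by a scaling network has $q\le\zeta_0$ by Eq. (7). Reaching $R_0=1$ then requires $G\mu\gtrsim1.2\times10^{-8}\,({\rm eV}/\tilde m_1)$. For $\tilde m_1\lesssim1$ eV, such a network must disappear early to evade the limits of Refs. [17,18].

## V. Conclusion

We have bounded the contribution of $B-L$ strings to leptogenesis by the energy that the network can release. The bound covers the friction era, storage of energy in loops and time dilation, and it needs no model of loop decay. It removes the reported window of string dominance at $\eta_{B-L}=10^{11}$–$10^{13}$ GeV. For $\tilde m_1\le0.05$ eV it excludes dominance up to roughly the largest tension allowed for stable strings.

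For a scaling network in strong wash-out, the competition between the two sources is governed by the single combination $qG\mu\,\tilde m_1$. Strings dominate when it exceeds $1.9\times10^{-7}$ eV.

These statements hold within Eq. (13) and the stated assumptions. The counting bound (17) also holds with $\Delta L=1$ scatterings, while the constants in Eqs. (22) and (26) omit those scatterings, quantum statistics and spectator effects. We have not treated vortons, long-lived $B-L$ bosons, or reheating below $M_1$ as studied in Ref. [7].
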